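\documentclass[cha,aip,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Jittered on-off coupling overcomes measure desynchronization at every coupling strength and switching period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupled Hamiltonian subsystems are measure synchronized when their long-time phase space distributions coincide. Ghosh, Shah, and Chakraborty found numerically that periodic on-off coupling can restore this state inside a desynchronization window, and they explained the effect for short periods by an averaged coupling strength. We show that two changes to their scheme give an exact result that needs no tuning. The switching times receive an arbitrarily small random jitter, and the coupling is restored only when the energy lies in a prescribed, arbitrarily narrow band. We prove that the $\phi^4$ pair then becomes measure synchronized with probability one from every initial condition, for every coupling strength, period, and on-fraction. The same holds for their rotor pair, and for symmetric $\phi^4$ networks of any size, whenever the subsystems start with distinct energies. It also holds for general convex anharmonic pairs outside an explicit set of codimension two. The limiting distribution is found explicitly. Finally, we prove that neither change can be dropped. Without jitter, every choice of parameters leaves a set of positive measure desynchronized forever, and without the energy band the distribution escapes to infinity.
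\end{abstract}

\maketitle

\begin{quotation}
Two identical nonlinear oscillators joined by a spring need not share their phase space equally. One may keep most of the energy forever. Disconnecting the spring at regular intervals sometimes removes this imbalance, but success depends on the spring, the timing, and the starting point. Here we let the clock that operates the switch be slightly irregular, and we reconnect the spring only when the total energy would be close to its original value. We prove that for quartic oscillators the imbalance then disappears, whatever the stiffness of the spring, the mean rate of switching, and the starting point.
\end{quotation}

\section{Introduction}

Hamiltonian flows have no attractors, so coupled Hamiltonian subsystems cannot synchronize by converging to one orbit. Hampton and Zanette~\cite{HZ} proposed comparing their invariant measures instead, and called the coincidence of these measures \emph{measure synchronization}. The phenomenon occurs for quasiperiodic as well as chaotic motion~\cite{Wang03}. In a network it may involve only some of the subsystems~\cite{Wang02}. As the coupling strength $K$ varies, it can be lost in intervals known as desynchronization windows.

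In dissipative systems, synchrony can often be improved by suspending the coupling from time to time, either on a schedule~\cite{Chen} or in a chosen part of phase space~\cite{Schroeder}. Ghosh, Shah, and Chakraborty~\cite{GSC} carried this idea over to measure synchronization. They kept the coupling on for a fraction $\theta$ of each period $T$ and observed numerically that desynchronized states of two model systems became synchronized. For small $T$ they argued that the system behaves as if coupled with strength $\theta K$, so that the windows are displaced. This rule requires prior knowledge of the windows, which depend on the initial condition. It also comes from an approximation over one period, whereas measure synchronization concerns infinite times. For larger $T$, suitable parameters were found by trial and error.

Later work has compared random and deterministic uncoupling in dissipative systems~\cite{GC,Jeter} and has studied measure synchronization in quantum systems~\cite{Sur,Le}. In the recent numerical study of Ref.~\onlinecite{Le}, for example, synchronization becomes insensitive to the initial state in the deeply chaotic regime, but remains sensitive to it near the onset of chaos. We know of no proof that an uncoupling scheme produces measure synchronization for arbitrary parameters and initial data.

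In this paper we give such a proof for on-off coupling with a small timing jitter and an energy test before each recoupling (Theorem~\ref{main}). We also prove that the periodic scheme cannot have this property for any $(K,T,\theta)$, and that jitter alone is not enough (Theorem~\ref{nogo}). All results are analytical.

Several of our tools are borrowed. The use of Lie brackets to prove ergodicity under random switching is due to Bakhtin and Hurth~\cite{BH} and Bena\"im \emph{et al.}~\cite{BLMZ}, building on control theory~\cite{Jurdjevic}. Agazzi, Mattingly, and Melikechi~\cite{AMM} developed it for compositions of analytic conservative flows. Lykov and Malyshev~\cite{LM} obtained ergodicity of linear Hamiltonian systems from random velocity flips. Our energy test is an acceptance rule of the kind used in microcanonical Monte Carlo methods~\cite{Creutz}. The difficulties particular to our problem are that the coupled and uncoupled flows conserve different energies, and that the bracket condition must be verified at specified initial points, for networks of any size.

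\section{Measure desynchronization}

We consider $N$ identical subsystems with states $x_i=(q_i,p_i)$ and bare energies $h_i=h(x_i)$. The uncoupled and coupled Hamiltonians are
\begin{equation}
H_0=\sum_{i=1}^N h_i,\qquad H=H_0+KV(q),\qquad K>0 .
\end{equation}
Their flows are denoted by $\Phi_0^t$ and $\Phi_1^t$, respectively, and the Liouville measure by $m$.

\subsection{The QQ-system and the CQ-system}

We keep the names used in Ref.~\onlinecite{GSC}. The \emph{QQ-system} is the $\phi^4$ pair,
\begin{equation}
h=\tfrac12p^2+\tfrac14q^4,\qquad V=(q_1-q_2)^2 .
\label{QQ}
\end{equation}
The \emph{CQ-system} is a pair of rotors, with $q_i$ defined modulo $2\pi$ and
\begin{equation}
h=\tfrac12p^2,\quad V=-\tfrac12[\cos(q_1-3q_2)+\cos(3q_1-q_2)] .
\end{equation}
For the initial conditions studied there, the reported windows include $0.0139\le K\le0.0145$ for the first system and $1.92\le K\le2.01$ for the second.

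\subsection{Anharmonic pairs and networks}

We also treat two families that contain the QQ-system. An \emph{anharmonic pair} has
\begin{equation}
h=\tfrac12p^2+U(q),\qquad V=\Psi(q_1-q_2).
\end{equation}
Here $U$ and $\Psi$ are real-analytic and convex, $U\to\infty$ as $|q|\to\infty$, $U$ is not quadratic, and $\Psi$ is even and nonconstant.

A \emph{$\phi^4$ network} has $h$ as in Eq.~(\ref{QQ}) and
\begin{equation}
V=\sum_{i<j}w_{ij}(q_i-q_j)^2,\qquad w_{ij}=w_{ji}\ge0 .
\end{equation}
Oscillators with $w_{ij}>0$ are neighbours, and we assume that each oscillator has a neighbour. The network is \emph{symmetric} if any oscillator can be mapped to any other by a permutation preserving the weights. Uniform rings, periodic lattices, and all-to-all networks are examples.

In all these systems $H_0$ and $H$ are analytic and have compact sublevel sets, so both flows are analytic and exist for all times. Each uncoupled subsystem is periodic or at rest.

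\section{Detection of measure synchronization}

\subsection{Time averages}

We call a trajectory \emph{measure synchronized} if there is a probability measure $\nu$ such that
\begin{equation}
\lim_{t\to\infty}\frac1t\int_0^t g(x_i(s))\,ds=\int g\,d\nu
\label{MS}
\end{equation}
for every $i$ and every bounded continuous $g$. No numerical tolerance enters this definition. For a bounded trajectory it implies that the difference of the average bare energies tends to zero.

\subsection{A bracket test}

Some initial conditions are confined to a thin set however the switch is operated. To detect them, let $\mathcal L$ be the Lie algebra generated by $H_0$ and $V$ under the Poisson bracket. Define the \emph{exceptional set} $Z$ as the set of points $x$ at which some tangent vector $\xi\ne0$ satisfies $dF_x\xi=0$ for all $F\in\mathcal L$. This set is closed and independent of $K$. Outside $Z$, the vector fields of $H_0$ and $H$, together with their iterated commutators, span the tangent space. The following property of analytic flows is classical~\cite{Jurdjevic}.

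\begin{lemma}\label{inv}
The set $Z$ is invariant under both flows. If $x\in Z$ and $\xi$ is as above, then
\begin{equation}
d(V\circ\Phi_0^t)_x\,\xi=0\quad\text{for all real }t .
\label{test}
\end{equation}
\end{lemma}

\begin{proof}
For $F\in\mathcal L$ and $\sigma\in\{0,1\}$, the function $t\mapsto d(F\circ\Phi_\sigma^t)_x\xi$ is analytic. Each of its derivatives at $t=0$ has the form $dG_x\xi$ with $G\in\mathcal L$, so it vanishes identically. Hence every $dF$ annihilates the nonzero vector $D\Phi_\sigma^t\xi$ at $\Phi_\sigma^tx$. Taking $F=V$ and $\sigma=0$ gives Eq.~(\ref{test}).
\end{proof}

\subsection{Locating the exceptional set}

Equation~(\ref{test}) involves only the uncoupled motion. This allows us to locate $Z$ without solving the coupled equations.

\begin{proposition}\label{Z}
In each system above, $Z$ lies in a countable union of submanifolds of codimension at least two. Moreover:

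(a) for an anharmonic pair, every point of $Z$ satisfies
\begin{equation}
U''(q_1)=U''(q_2),\quad U'''(q_1)p_1=U'''(q_2)p_2,
\label{pairZ}
\end{equation}
and for the QQ-system it satisfies $x_1=\pm x_2$;

(b) for the CQ-system, $h_1=h_2$ on $Z$;

(c) for a $\phi^4$ network, at each point of $Z$ two of the bare energies coincide.
\end{proposition}

\begin{proof}[Proof of (a)]
Let $q_i(t)$ be the uncoupled motion from $x\in Z$. Let $\xi_i(t)$ be the position components of $D\Phi_0^t\xi$, so that $\ddot\xi_i=-U''(q_i)\xi_i$. Equation~(\ref{test}) reads
\[
\Psi'(q_1(t)-q_2(t))\,[\xi_1(t)-\xi_2(t)]\equiv0 .
\]
By analyticity one factor vanishes identically. Since $\Psi'$ vanishes only at the origin, the first possibility gives $q_1\equiv q_2$. The second gives $\xi_1\equiv\xi_2\not\equiv0$, and we may subtract the two variational equations. In both cases $U''(q_1(t))\equiv U''(q_2(t))$, which implies Eq.~(\ref{pairZ}).

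The two conditions in Eq.~(\ref{pairZ}) have independent differentials unless $U'''(q_1)=U'''(q_2)=0$. The latter occurs only for a discrete set of $(q_1,q_2)$, so the codimension is two. For the QQ-system, $q_1(t)^2\equiv q_2(t)^2$, whence $x_1=\pm x_2$.
\end{proof}

\begin{proof}[Proof of (b)]
Use the local coordinates $a=q_1-3q_2$, $b=3q_1-q_2$, $\alpha=p_1-3p_2$, and $\beta=3p_1-p_2$. Equation~(\ref{test}) becomes
\[
(\xi_a+t\xi_\alpha)\sin(a+\alpha t)+(\xi_b+t\xi_\beta)\sin(b+\beta t)\equiv0 .
\]
If $|\alpha|$ and $|\beta|$ are nonzero and distinct, this forces $\xi=0$. Such points are therefore not in $Z$. Along $\Phi_1^t$,
\[
\dot\alpha=-K(5\sin a+3\sin b),\quad \dot\beta=-K(3\sin a+5\sin b).
\]

Suppose that $\alpha=0\ne\beta$ at a point of $Z$. The uncoupled flow fixes $a$ and rotates $b$, so it leads to a point where $5\sin a+3\sin b\neq0$. A short coupled motion then gives a point with $0<|\alpha|<|\beta|$. This point is in $Z$ by Lemma~\ref{inv}, a contradiction. The case $\beta=0\ne\alpha$ is excluded in the same way. Thus $\alpha^2-\beta^2=16(h_2-h_1)$ vanishes on $Z$.

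Along a coupled orbit in $Z$, one of the analytic functions $\alpha\mp\beta$ therefore vanishes identically, and so does its derivative. Hence $\alpha=\pm\beta$ and $\sin a=\pm\sin b$, with the same sign. These conditions have codimension two.
\end{proof}

\begin{proof}[Proof of (c)]
We continue the uncoupled motion to complex time. With the amplitude $A_i=(4h_i)^{1/4}$,
\[
q_i(t)=A_i\,\mathrm{cn}(A_it+c_i),\qquad c_i\in\mathbb R,
\]
where the Jacobi function has modulus $1/\sqrt2$ and quarter period $\kappa$. For $A_i>0$, the poles of $q_i$ are simple and have residues $\pm\mathrm i\sqrt2$. They lie on the lines $\mathrm{Im}\,t=(2n+1)\kappa/A_i$, $n\in\mathbb Z$, and each line carries poles~\cite{WW}. Call a pole with $n=0$ a \emph{lowest pole}. At a lowest pole of $q_j$, every $q_l$ of smaller amplitude is regular.

Put $f_i=\partial V/\partial q_i=2\sum_lw_{il}(q_i-q_l)$. Its poles are at most simple. We shall use the following fact:
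\begin{quote}
$(\ast)$ If $q_j$ has a pole at $t_0$ and some neighbour of $j$ is regular there, then $f_j$ has a pole at $t_0$.
\end{quote}
Indeed, the residue of each term $w_{jl}(q_j-q_l)$ is a nonnegative multiple of that of $q_j$, and at least one multiple is positive.

Suppose that $Z$ contains a point with pairwise distinct amplitudes. By Lemma~\ref{inv} we may move this point along either flow. The uncoupled flow preserves the amplitudes, and short coupled motions keep them distinct.

\emph{First, we make all amplitudes positive.} Suppose $A_k=0$. Then $f_k$ is singular at a lowest pole of the neighbour of largest amplitude, so $f_k(t)\not\equiv0$. We follow $\Phi_0^t$ to a point where $f_k\ne0$ and then follow $\Phi_1^t$ briefly. Since $\dot p_k=-Kf_k$ there, $A_k$ becomes positive.

\emph{Second, we remove integer amplitude ratios between neighbours.} Suppose $A_j=nA_k$ for neighbours $j,k$ and an integer $n\ge2$. Along $\Phi_1^t$,
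\[
\frac{d}{dt}(h_j-n^4h_k)=-K(p_jf_j-n^4p_kf_k).
\]
Evaluate the right side along the uncoupled orbit. At a lowest pole of $q_j$, the term $p_jf_j$ has a triple pole by $(\ast)$, while $p_kf_k$ has at most a simple pole. The right side is therefore nonzero somewhere on the real uncoupled orbit. A sufficiently short coupled motion from there destroys the relation $A_j=nA_k$ and creates no new relation of this kind. Finitely many such steps remove them all.

\emph{Third, we apply the test at the resulting point.} Invariance of $\ddot q=-q^3$ under time translation and scaling gives the general solution of the variational equation,
\[
\xi_i(t)=(a_i+b_it)\dot q_i(t)+b_iq_i(t),\qquad a_i,b_i\in\mathbb R .
\]
Equation~(\ref{test}) says that $\sum_if_i\xi_i\equiv0$, and this identity extends to complex $t$. Among the indices with $\xi_i\not\equiv0$, let $k$ have the largest amplitude, and let $t_0$ be a lowest pole of $q_k$.

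A neighbour $j$ could share this pole only if $A_j/A_k$ were an odd integer, which has been excluded. Hence $f_k$ has a pole at $t_0$ by $(\ast)$. Since $t_0$ is not real, $a_k+b_kt_0\ne0$, and $\xi_k$ has a double pole. Thus $f_k\xi_k$ has a triple pole. Every other nonzero $\xi_i$ is regular at $t_0$, so the remaining terms have at most simple poles. This contradiction proves that $\prod_{i<j}(h_i-h_j)$ vanishes on $Z$.

Along a coupled orbit in $Z$, one factor $h_i-h_j$ therefore vanishes identically, and so does $p_if_i-p_jf_j$. The first polynomial is an irreducible quartic and the second is a nonzero quadratic. They have no common factor, so their common zero set has codimension at least two.
\end{proof}

\section{Occasional uncoupling}

We now define the scheme. Fix a period $T>0$, an on-fraction $\theta\in(0,1)$, a jitter $\delta\in(0,1)$, and a bounded energy band $W=(E_-,E_+)$ containing $H(x(0))$. Let $\eta_0,\eta_1,\dots$ be independent and uniform on $[-1,1]$, and put
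\begin{align}
\tau_1(\eta)&=\theta T(1+\delta\eta),\nonumber\\
\tau_0(\eta)&=(1-\theta)T(1+\delta\eta).
\end{align}
Time is divided into consecutive stretches. During the $n$th stretch the coupling is either on ($\sigma_n=1$) or off ($\sigma_n=0$), and the system follows $\Phi_{\sigma_n}^t$ for a time $\tau_{\sigma_n}(\eta_n)$. The rules are:
\begin{enumerate}
\item The first stretch is on, and every on-stretch is followed by an off-stretch.
\item An off-stretch is followed by an on-stretch if $H(x)\in W$ at its end. Otherwise it is followed by another off-stretch.
\end{enumerate}
Thus the energy lies in $W$ whenever the coupling is active. The test in rule~2 does not compare the subsystems with each other, and positions and momenta are never reset. Setting $\delta=0$ and $W=\mathbb R$ recovers the scheme of Ref.~\onlinecite{GSC}.

The coupled and uncoupled motions take place, respectively, in the bounded open sets
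\begin{equation}
\Omega=\{x:H(x)\in W\},\qquad \Lambda=\bigcup_{t\in\mathbb R}\Phi_0^t\Omega .
\end{equation}
Define the probability measure
\begin{equation}
\mu=\frac{\theta\,m|_\Omega+(1-\theta)\,m|_\Lambda}{\theta\,m(\Omega)+(1-\theta)\,m(\Lambda)} .
\label{mu}
\end{equation}

\subsection{Overcoming measure desynchronization}

\begin{theorem}\label{main}
For every choice of $K$, $T$, $\theta$, $\delta$, and $W$ as above, the trajectory is measure synchronized with probability one in each of the following cases:

(a) the QQ-system, from every initial condition;

(b) the CQ-system, whenever $h_1\ne h_2$ initially;

(c) a symmetric $\phi^4$ network of any size, whenever the initial bare energies are pairwise distinct;

(d) an anharmonic pair, whenever the initial condition violates at least one equation in (\ref{pairZ}).

More generally, in these systems every initial condition outside $Z$ is synchronized with probability one, and $\nu$ in Eq.~(\ref{MS}) is then the one-subsystem marginal of $\mu$.
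\end{theorem}

Cases (a) and (b) include the two initial conditions of Ref.~\onlinecite{GSC}, in all their desynchronization windows at once. Some restriction is unavoidable in (b) and (c). The rotor state $q=(0,\pi)$, $p=0$ is a desynchronized equilibrium of both flows. In a uniform ring of three oscillators, both flows preserve the conditions $x_1=-x_2$, $x_3=0$.

The theorem follows from an ergodic statement, which is valid for any $N\ge1$.

\begin{proposition}\label{erg}
Let $H_0$ and $H$ be analytic with compact sublevel sets. Suppose that

(i) $Z$ lies in a countable union of submanifolds of codimension at least two;

(ii) $\Lambda$ is connected;

(iii) each uncoupled subsystem is periodic or at rest.

Then for every $x(0)\in\Omega\setminus Z$ and every bounded measurable $g$, with probability one,
\begin{equation}
\lim_{t\to\infty}\frac1t\int_0^tg(x(s))\,ds=\int g\,d\mu .
\label{ergodic}
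\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant measure.} The state $z_n=(x,\sigma_n)$ at the start of the $n$th stretch belongs to
\[
X=(\Omega\times\{1\})\cup(\Lambda\times\{0\}).
\]
Let $\hat m$ be the Liouville measure on the two sheets of $X$. Let $S$ exchange $(x,0)$ and $(x,1)$ for $x\in\Omega$, and fix $(x,0)$ for $x\in\Lambda\setminus\Omega$. The two rules say exactly that $z_{n+1}=R_{\eta_n}z_n$, where
\[
R_\eta(x,\sigma)=S\big(\Phi_\sigma^{\tau_\sigma(\eta)}x,\sigma\big).
\]
Each flow preserves its own sheet and the measure on it, and $S$ preserves $\hat m$. Hence every $R_\eta$ is a bijection preserving $\hat m$. The Markov chain $(z_n)$, with transition operator $Pu=\mathbb E[u\circ R_\eta]$, thus has the stationary law $\hat m/\hat m(X)$.

\emph{Step 2: invariant functions are constant.} Let $u\in L^2(\hat m)$ be real with $Pu=u$. Then
\[
\mathbb E\|u\circ R_\eta-u\|^2=2\|u\|^2-2\langle Pu,u\rangle=0 .
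\]
Since the flows act continuously on $L^2$, we have $u\circ R_\eta=u$ for every $\eta\in[-1,1]$. Put $v=u\circ S$, and denote restrictions to the sheets by subscripts. Then $v_\sigma\circ\Phi_\sigma^s=u_\sigma$ for all $s$ in an interval, which has positive length because $\delta>0$. Comparing two values of $s$ shows that $v_\sigma$ is invariant under $\Phi_\sigma^t$ for small $t$, and hence for all $t$. It follows that $u=v$. In particular, $u_0=u_1$ on $\Omega$.

As a distribution on $\Omega$, the function $u_0$ is therefore annihilated by both Hamiltonian vector fields, and so by all their commutators. Its gradient vanishes on $\Omega\setminus Z$. By (i), removing the closed set $Z$ from a component $C$ of $\Omega$ leaves it connected and of full measure. So $u_0$ is almost everywhere constant on $C$, and by invariance on the open set $\bigcup_t\Phi_0^tC$. These open sets cover $\Lambda$. By (ii), $u$ is constant.

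\emph{Step 3: almost every initial state.} By Step~2 and the random ergodic theorem~\cite{Kakutani}, the stationary sequence $(z_n,\eta_n)$ is ergodic. The integral of $g$ over one stretch is
\[
\Gamma_g(x,\sigma,\eta)=\int_0^{\tau_\sigma(\eta)}g(\Phi_\sigma^sx)\,ds .
\]
By Liouville's theorem its mean is
\[
\frac{T}{\hat m(X)}\Big[\theta\int_\Omega g\,dm+(1-\theta)\int_\Lambda g\,dm\Big].
\]
Apply Birkhoff's theorem to $\Gamma_g$ and to $\Gamma_1$, and take the ratio. The stretches have bounded length, so an incomplete last stretch does not matter. This proves Eq.~(\ref{ergodic}), with probability one, for $\hat m$-almost every initial state.

\emph{Step 4: every initial state outside $Z$.} We first check that the coupling always returns. Suppose it is switched off at $y\in\Omega$. By (iii), the subsequent test points perform a random walk by translations on a torus through $y$. This walk preserves the uniform measure. By Poincar\'e recurrence it returns with probability one to every neighbourhood of its starting point, for almost every starting point. By translation invariance the same holds from $y$. Since $\Omega$ is open, the test is eventually passed.

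At the $k$th recoupling the phase point is therefore
\[
y_k=\Xi_k(s,t):=\Phi_0^{t_k}\Phi_1^{s_k}\cdots\Phi_0^{t_1}\Phi_1^{s_1}x(0),
\]
where $s_j$ and $t_j$ are the total on and off times of the $j$th cycle. Fix the number of off-stretches in each cycle. On this event, $(s,t)\in\mathbb R^{2k}$ is a fixed surjective affine function of finitely many $\eta_n$. There are countably many such events, so the law of $(s,t)$ is absolutely continuous.

Let $r$ be the largest rank of $D\Xi_k$ over all $k$ and all real arguments. Near an argument of rank $r$, the image of $\Xi_k$ is an $r$-dimensional submanifold, which avoids $Z$ by Lemma~\ref{inv}. Both vector fields are tangent to it, since otherwise one more cycle would increase the rank. All their commutators are then tangent to it too, so $r=2N$.

For this $k$ the analytic map $\Xi_k$ has full rank somewhere, and hence almost everywhere. Consequently $y_k$ has an absolutely continuous law. With probability one, $(y_k,1)$ is thus one of the initial states covered by Step~3. The strong Markov property completes the proof.
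\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Hypothesis (i) is contained in Proposition~\ref{Z}, and (iii) holds for all our systems. To check (ii), project $\Omega$ onto configuration space. The image is the set $D$ where the total potential energy is below $E_+$. The projection is open, and its fibres are balls or spherical shells, which are connected for $N\ge2$. The components of $\Omega$ therefore correspond to those of $D$. For anharmonic pairs and networks $D$ is convex, so $\Omega$ and $\Lambda$ are connected.

For the CQ-system, we can move $a$ and then $b$ to multiples of $2\pi$ without increasing $V$. Hence each component of $D$ contains a point with $V=-1$. Choose $p$ with $|p|^2/2-K\in W$ and $p_1/p_2$ irrational. An uncoupled orbit with this momentum is dense in the configuration torus, so it meets every component of $\Omega$. Again $\Lambda$ is connected.

Now apply Proposition~\ref{erg} to a countable dense set of continuous functions on $\overline\Lambda$. For $x(0)\notin Z$, the time-averaged distribution converges weakly to $\mu$ with probability one. A permutation of the subsystems that preserves $V$ also preserves $\Omega$, $\Lambda$, and $\mu$. All one-subsystem marginals of $\mu$ are therefore equal. With Proposition~\ref{Z}, this proves everything except case (a) on the invariant planes $x_1=\pm x_2$.

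On the plane $x_1=x_2$, the two oscillators follow the same periodic orbit or rest at the origin. On the plane $x_1=-x_2$, the variable $x_1=(q,p)$ follows our scheme for one degree of freedom, with
\[
H_0=\tfrac12p^2+\tfrac14q^4,\qquad V=2q^2,
\]
and band $W/2$. Here $\mathcal L$ contains $H_0$, $q^2$, and $qp$, whose differentials span the cotangent space away from the origin. The set $\Omega$ is a disc or an annulus. Proposition~\ref{erg} therefore applies to every nonzero initial point. Its limit is invariant under $x_1\mapsto-x_1=x_2$, which proves (a).
\end{proof}

\subsection{Choosing the period and the on-fraction}

The measure $\mu$ depends on neither $T$ nor $\delta$. No relation between $T$ and the time scales of the subsystems is needed.

Because the energy test can prolong an uncoupled phase, the actual fraction of time spent coupled may be smaller than $\theta$. For $x(0)\notin Z$, counting only the on-stretches in Step~3 gives its almost sure value,
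\begin{equation}
\theta_*=\frac{\theta\,m(\Omega)}{\theta\,m(\Omega)+(1-\theta)\,m(\Lambda)} .
\end{equation}
For any fixed band, $\theta_*$ takes every value in $(0,1)$ as $\theta$ varies. The same count shows that, during coupled times, the trajectory is uniformly distributed over $\Omega$. This is the microcanonical ensemble of the original Hamiltonian, at the original $K$, in the band $W$.

\emph{Thus, uncoupling for an arbitrarily small fraction of the time is enough, at any period, and the energy of the coupled system can be held to any prescribed accuracy.}

\subsection{Need for the jitter and the energy band}

\begin{theorem}\label{nogo}
Consider the QQ-system or the CQ-system, with any $K>0$ and $T>0$.

(a) Let $\delta=0$, $W=\mathbb R$, and $\theta\in(0,1]$. There is a set of initial conditions of positive Liouville measure whose trajectories are uniformly bounded and satisfy
\[
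\inf_{t\ge0}h_1(t)>\sup_{t\ge0}h_2(t).
\]

(b) Let $\delta,\theta\in(0,1)$ and $W=\mathbb R$. From every initial condition outside $Z$, with probability one, the fraction of time spent in any bounded set tends to zero.
\end{theorem}

The trajectories in (a) are desynchronized. They are unchanged if we impose a sufficiently wide bounded band, because the energy test is then always passed. For that band, Theorem~\ref{main} synchronizes all these initial conditions as soon as $\delta>0$ and $\theta<1$. The value $\theta=1$ in (a) is continuous coupling.

Part (a) uses the large-amplitude KAM mechanism known for forced Duffing oscillators and their networks~\cite{DZ,YCL}. We give the argument because our forcing is discontinuous in time. We need the KAM theorem for maps~\cite{KP,Shang} in the following form. Let $B$ be an invertible symmetric matrix, $\gamma$ a vector, and $r>0$. Consider a real-analytic exact symplectic map that is sufficiently close to
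\begin{equation}
(\varphi,J)\mapsto(\varphi+\gamma+TBJ,\;J)
\label{twist}
\end{equation}
on the complex domain $|\mathrm{Im}\,\varphi|<r$, $|J|<r$. Then its invariant tori in the real region $|J|<r$ fill a set of positive measure.

\begin{proof}[Proof of (a)]
Let $(\varphi,I)$ be action-angle variables of the uncoupled system. For the rotors these are $(q,p)$. For the quartic oscillators, $h_i$ is proportional to $I_i^{4/3}$, and $q_i=I_i^{1/3}Q(\varphi_i)$ with $Q$ analytic and periodic.

Choose $I_1^*>I_2^*>0$ such that $\omega=\nabla H_0(I^*)$ is Diophantine. The Hessian $B$ of $H_0$ at $I^*$ is invertible. For large $\lambda$, substitute $I=\lambda^3I^*+\lambda^2J$ in the QQ-system, or $I=\lambda I^*+J$ in the CQ-system. By homogeneity, both systems take the form
\begin{align*}
\dot\varphi&=\lambda\omega+BJ+O(\lambda^{-1}),\\
\dot J&=-\sigma(t)K\,\partial_\varphi V(\varphi,I^*)+O(\lambda^{-1}).
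\end{align*}
Here $\sigma(t)\in\{0,1\}$ is the state of the switch. The errors are uniform on a fixed complex domain $|\mathrm{Im}\,\varphi|<\rho$, $|J|<\rho$.

Since $\omega$ is Diophantine and $\partial_\varphi V$ has zero mean, the equation
\[
(\omega\cdot\partial_\varphi)Y=\partial_\varphi V(\varphi,I^*)
\]
has an analytic periodic solution $Y$. After reducing $\rho$, both $Y$ and its derivatives are bounded on the domain. While the coupling is on, the time derivative of $J+KY(\varphi)/\lambda$ is $O(\lambda^{-1})$. While it is off, $J$ is constant. Hence, for $0\le t\le T$,
\begin{align}
J(t)&=J(0)+O(\lambda^{-1}),\nonumber\\
\varphi(t)&=\varphi(0)+t[\lambda\omega+BJ(0)]+O(\lambda^{-1}),
\label{est}
\end{align}
as long as the solution stays in the domain. Because $\lambda\omega$ is real, these estimates keep it there for large $\lambda$ if it starts with $|\mathrm{Im}\,\varphi|,|J|<r:=\rho/[2(1+T\|B\|)]$.

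The period map is a composition of two analytic Hamiltonian flows, so it is analytic and exact symplectic. Let $\lambda\to\infty$ along a sequence for which $\lambda T\omega$ converges modulo $2\pi$ to some $\gamma$. By Eq.~(\ref{est}), the period map converges to the map (\ref{twist}). For large $\lambda$ in this sequence it has invariant tori of positive total measure in $|J|<r$. On these tori, Eq.~(\ref{est}) gives $|J(t)|<\rho$ for all $t$. Since $I_1^*>I_2^*$, the two bare energies remain separated when $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of (b)]
Now $\Omega=\Lambda$ is the whole phase space, and $\hat m$ is infinite. Steps~1 and~2 of Proposition~\ref{erg} still show that $\hat m$ is preserved and that every $P$-invariant function in $L^2(\hat m)$ is constant. Such a function must now be zero.

Let $g$ be the indicator of a ball. Then $\Gamma_g$ is bounded, nonnegative, and integrable. By Birkhoff's theorem for $\sigma$-finite measures, $n^{-1}\sum_{j<n}\Gamma_g(z_j,\eta_j)$ converges with probability one for almost every $z_0$. Its expectation is $n^{-1}\sum_{j<n}P^j\bar\Gamma(z_0)$, where $\bar\Gamma=\mathbb E\,\Gamma_g\in L^2(\hat m)$. By the mean ergodic theorem, this expectation tends to zero in $L^2$. Bounded convergence then shows that the nonnegative limit is zero.

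The lengths of the stretches are bounded below, so the fraction of time in the ball also tends to zero. Step~4 extends this conclusion to every initial condition outside $Z$. Taking a countable family of balls completes the proof.
\end{proof}

\section{Discussion and conclusion}

The two changes to the on-off scheme have separate roles. Jitter forces an invariant function to be conserved by the coupled and uncoupled flows separately, and anharmonicity leaves no such function except a constant. The energy band prevents the heating that is familiar from oscillators with parametric noise~\cite{MM}, and it does so without spoiling the Liouville measure. The resulting equilibrium has the permutation symmetry of the Hamiltonian. \emph{In summary, jittered on-off coupling with an energy test removes measure desynchronization for every coupling strength, period, and on-fraction, and for the $\phi^4$ pair it does so from every initial condition.}

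This result is consistent with the rule $K_{\rm eff}=\theta K$ of Ref.~\onlinecite{GSC}. Over a fixed finite time, a wide band and a small jitter give trajectories arbitrarily close to those of the periodic scheme. The difference appears at long times: the limits $\delta\to0$ and $t\to\infty$ do not commute on the tori of Theorem~\ref{nogo}(a).

The random numbers need not be drawn afresh for each run. By Fubini's theorem, almost every sequence $(\eta_n)$, fixed in advance, gives a deterministic rule that synchronizes almost every initial condition in $\Omega$. Nor is full symmetry of a network essential to the ergodic statement. In any $\phi^4$ network the limit (\ref{ergodic}) holds outside $Z$, so any two oscillators related by a symmetry of the weights synchronize with each other.

Two questions remain open. We have proved convergence but no rate, and the waiting time may be very long for a small jitter or a narrow band. Also, our theorems do not decide which individual initial conditions the strictly periodic scheme synchronizes at large $T$, so they do not explain the particular successful pairs $(T,\theta)$ listed in Ref.~\onlinecite{GSC}. Theorem~\ref{nogo} shows that any answer to the second question must depend on the initial condition, since no periodic choice works for almost all of them.

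\end{document}
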